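\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\J}{\mathcal J}
\newcommand{\W}{\mathcal W}
\newcommand{\Pd}{\mathcal P_2(\R^d)}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ba}{{\rm b}}
\newcommand{\one}{\mathbf 1}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{property}{Property}

\title[A nonlinear Kannan-Lov\'asz-Simonovits theorem]{A nonlinear Kannan-Lov\'asz-Simonovits theorem: \L ojasiewicz inequalities for diffusion in a convex potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterise, up to universal factors, the quadratic \L ojasiewicz inequalities satisfied by the free energy of a nonlinear diffusion in a convex potential. For every exponent $m\ge 1-1/(4d)$, including the congestion case $m=\infty$, the best Gagliardo-Nirenberg and nonlinear Talagrand constants valid for all masses are determined by linear test functions. The factors depend neither on the dimension, nor on $m$, nor on the potential, and no uniform convexity is assumed. For even potentials all these inequalities are equivalent to the logarithmic Sobolev inequality at all temperatures. At a single mass the linear criterion holds for doubling potentials, and can fail by a factor of order $d$ otherwise.
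\end{abstract}

\maketitle

\section{Introduction}
The rate at which solutions of
\begin{equation}\label{pde}
\partial_t\rho=\tau\Delta\rho^m+{\rm div}\,(\rho\nabla V)
\end{equation}
approach equilibrium is governed by two inequalities for the free energy. One bounds the energy by its dissipation, the other bounds the Monge-Kantorovich distance to equilibrium by the energy. Blanchet and Bolte \cite{BB} identified them as \L ojasiewicz inequalities and proved them equivalent for displacement convex energies, extending a theorem of Otto and Villani \cite{OV}. They pointed out that general conditions for these inequalities to hold were not known.

The classical sufficient condition is $\nabla^2V\ge\lambda I$ with $\lambda>0$, see \cite{Otto,CJMTU,DD,CGH,OT}. To our knowledge, the dimension-free results for $m\neq1$ all start from a pointwise convexity bound of this kind; see \cite{ACM,CC} for recent work. Such a bound is far from necessary. It says nothing about $V(x)=\max_i x_i^2$, for instance.

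For $m=1$ the situation changed in 2026. The Kannan-Lov\'asz-Simonovits conjecture \cite{KLS}, that linear functions determine the Poincar\'e constant of a log-concave measure, was proved (see \cite{BKL,BK}, and \cite{LZ} for the history). Bizeul's analogous conjecture for the logarithmic Sobolev constant \cite{Biz} was proved in the preprint \cite{OAI}.

This article establishes the same principle for nonlinear diffusion. For a convex potential, the two \L ojasiewicz inequalities hold for all masses if and only if the energy grows quadratically in the {\em barycentre}, uniformly in the mass. Only universal factors are lost. This answers the question of \cite{BB} for the \L ojasiewicz exponent $1/2$, power entropies and convex potentials.

We use the theorem of \cite{OAI} as an input. Applying it to the equilibrium does not give the result for $m>1$. The pressure vanishes at the free boundary, so that rearranging a boundary layer costs much less free energy than relative entropy. Mass may also leave the support of the equilibrium altogether. The obstruction is real: the literal analogue of \cite{OAI} for one fixed functional is false when $m=2$ (Theorem~\ref{t:3}). Our main tool is a quantitative bathtub principle, Proposition~\ref{p:bath}, in which the equilibria of smaller mass are used to transport the boundary layers.

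Section~\ref{s:main} contains the results and their proofs, and Section~\ref{s:appl} reads them as functional inequalities and convergence rates. Notations and the results we quote are gathered in Section~\ref{s:app}. The letters $c,C$ denote positive universal constants.

\section{\L ojasiewicz inequalities and linear test functions}\label{s:main}
\subsection{Main results}
Throughout, $V:\R^d\to[0,\infty)$ is convex and vanishes only at the origin. Let $F_m(s)=s^m/(m-1)$ for $m\ne1$ and $F_1(s)=s\log s$. For $\tau>0$ and $\rho\in\Pd$ set
$$\J[\rho]=\J_{m,\tau}[\rho]=\tau\int F_m(\rho)\dd x+\int V\dd\rho .$$
For $m=\infty$ the first term is replaced by the constraint $\rho\le1/\tau$. When $m\in[1-1/(4d),\infty]$, the functional $\J$ is displacement convex and has a unique minimiser $\rho^*$. Write $\hat\J=\J[\rho^*]$, $\ba(\rho)=\int x\dd\rho$, and $|\nabla\J|$ for the metric slope.

\medskip\noindent{\bf Three inequalities.} For $\lambda\ge0$ we consider the following properties, each required for all $\rho$ of finite energy.

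\begin{property}[Gradient inequality]\label{P1}
$2\lambda\,(\J[\rho]-\hat\J)\le|\nabla\J|^2[\rho]$.
\end{property}
\begin{property}[Functional inequality]\label{P2}
$\frac\lambda2\,\W_2^2(\rho,\rho^*)\le\J[\rho]-\hat\J$.
\end{property}
\begin{property}[Linear test]\label{P3}
$\frac\lambda2\,|\ba(\rho)-\ba(\rho^*)|^2\le\J[\rho]-\hat\J$.
\end{property}

Denote the best constants by $g_m(\tau)$, $f_m(\tau)$, $\ell_m(\tau)$ respectively, and their infima over $\tau>0$ by $g_m$, $f_m$, $\ell_m$. By \cite[Theorem 1 and Remark 2]{BB} and Jensen's inequality,
\begin{equation}\label{chain}
\tfrac14f_m(\tau)\le g_m(\tau)\le f_m(\tau)\le\ell_m(\tau).
\end{equation}

\begin{remark}
(a) For $m\ne1$, varying $\tau$ amounts to taking $\tau=1$ and varying the total mass. For $m=1$, $\tau$ is the temperature.\\
(b) Property~\ref{P3} is a \L ojasiewicz inequality in $\R^d$, for the convex function $a\mapsto\inf\{\J[\rho]:\ba(\rho)=a\}$. It is equivalent to
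\begin{equation}\label{dual}
\sup_\rho\Big\{\xi\cdot(\ba(\rho)-\ba(\rho^*))-(\J[\rho]-\hat\J)\Big\}\le\frac{|\xi|^2}{2\lambda}\qquad\text{for all }\xi\in\R^d.
\end{equation}
Checking it therefore only involves the explicit equilibria of the potentials $V(x)-\xi\cdot x$.
\end{remark}

\begin{theorem}[Linear functions determine the \L ojasiewicz constants]\label{t:1}
For every $d$, every $V$ and every $m\in[1-1/(4d),\infty]$,
$$c\,\ell_m\le g_m\le f_m\le\ell_m .$$
\end{theorem}

\begin{theorem}[Comparison of exponents]\label{t:2}
Let $m\in[1-1/(4d),\infty]$.
\begin{itemize}
\item[(i)] One has $g_m\ge c\,g_1$.
\item[(ii)] If $V$ is even, or if $m<1$, then also $g_1\ge c\,g_m$.
\end{itemize}
\end{theorem}

\begin{theorem}[A single mass]\label{t:3}\leavevmode
\begin{itemize}
\item[(i)] Assume that $V(2x)\le\Theta V(x)$ for all $x$, with $\Theta\ge4$. Then $g_m(\tau)\ge c\,\Theta^{-2}\ell_m(\tau)$ for every $m\in(1,\infty]$ and every $\tau>0$.
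\item[(ii)] For every $d\ge14$ there are an even $V$ and a $\tau>0$ with $\ell_2(\tau)\ge2d/9$ and $f_2(\tau)\le136$.
\end{itemize}
\end{theorem}

\begin{remark}
(a) The preprint \cite{OAI} enters only through Theorem~A of Section~\ref{s:app}, applied in $\R^d$. If its constant is replaced by $B_d\ge1$, the proofs work with $c/B_d$ in place of $c$. Bounds on $B_d$ independent of \cite{OAI} are given in \cite{Biz,LZ}.\\
(b) The proofs cover all $m=1-1/N$ with $N>d+2$, with constants depending only on $1-(d+2)/N$. We do not treat the endpoint $m=1-1/d$, other \L ojasiewicz exponents, or interaction energies.
\end{remark}

\subsection{Proofs of the main results}
Let $\mu_\beta=e^{-\beta V}/Z(\beta)$ be the Gibbs probability, and let $\Lambda_\beta(\zeta)=\log\int e^{\zeta\cdot(x-\ba(\mu_\beta))}\dd\mu_\beta$. For $m=1$ and $\tau=1/\beta$ one has $\J[\rho]-\hat\J=\beta^{-1}H(\rho|\mu_\beta)$, so that \eqref{dual} reads
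\begin{equation}\label{laplace}
\Lambda_\beta(\zeta)\le\frac{|\zeta|^2}{2\lambda\beta}\qquad\text{for all }\zeta\in\R^d.
\end{equation}
Theorem~A then gives
\begin{equation}\label{m1}
f_1\ge c\,\ell_1 .
\end{equation}
We treat $m>1$ first, then $m<1$, and finally assemble the theorems.

\subsubsection*{Slow diffusion as a bathtub problem}
We add variables, as is usual for $s$-concave densities \cite{Bor}. For $1<m<\infty$ let $k=\lceil1/(m-1)\rceil$ and $n=d+k$, and let $\omega_k$ be the volume of the unit ball of $\R^k$. For $w=(x,z)\in\R^d\times\R^k$ set
$$U(w)=V(x)+\frac m{m-1}\big(\omega_k|z|^k\big)^{m-1},\qquad M=\tau^{1/(m-1)} .$$
For $m=\infty$ take $k=0$, $U=V$ and $M=\tau$. In both cases $U$ is convex on $\R^n$ and vanishes only at the origin.

Call $\eta:\R^n\to[0,1]$ {\em admissible} if its mass $|\eta|=\int\eta$ is positive and finite. Put $\pi(w)=x$ and $\ba(\eta)=|\eta|^{-1}\int x\,\eta$. For two measures on $\R^n$ of equal mass put $\W(\eta,\eta')=\W_2(\pi_\#\eta,\pi_\#\eta')$. Let $K_s=\{U\le s\}$. Let $K(M)=K_{t(M)}$ be the sublevel set of volume $M$, and $u(M)$ the mean of $U$ on it.

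If $\eta$ is admissible and $\pi_\#\eta=M\rho$, then $\int U\eta\ge M\J[\rho]$, by minimising in each fibre. Equality holds for the indicator of $\{\omega_k|z|^k<M\rho(x)\}$, or for $\eta=M\rho$ if $k=0$. Moreover $\one_{K(M)}$ minimises $\int U\eta$ at mass $M$. Hence $\pi_\#\one_{K(M)}=M\rho^*$ and $u(M)=\hat\J$. In particular, every compactly supported admissible $\eta$ of mass $M$ satisfies
\begin{equation}\label{lin}
\frac{\ell_m(\tau)}2\,|\ba(\eta)-\ba(\one_{K(M)})|^2\le\frac1M\int U\eta-u(M).
\end{equation}

The role of the temperature is played by
$$T(M)=t(M)-t(M/e).$$
When $M$ is fixed we write $t,T,K$ for $t(M),T(M),K(M)$. By the Brunn-Minkowski inequality, $t(M)$ is a convex function of $\log M$. So $T(M)$ is non-decreasing, and $t(Me^{-q})\ge t-(q+1)T$ for $q\ge0$. Using also $u(M)=\int_0^\infty t(Me^{-r})e^{-r}\dd r$, we get
\begin{equation}\label{vol}
|K_{t+qT}|\le Me^q,\qquad u(Me^{-q})\ge t-(q+2)T\qquad(q\ge0).
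\end{equation}

Let $\nu_M$ be the log-concave probability proportional to
$$e^{-2(U-t)_+/T}=\int_0^\infty2e^{-2q}\,\one_{K_{t+qT}}\dd q .$$
By \eqref{vol}, its normalising constant lies in $[M,2M]$, and $\nu_M(U>t+qT)\le2e^{-q}$.

\begin{lemma}[Coarse transport bounds]\label{l:coarse}
Assume that $\pi_\#\nu_M$ is $\sigma$-subgaussian. Then $\pi_\#\one_K/M$ has Poincar\'e constant at most $C\sigma^2$. If $h,q\ge0$ and $\eta,\eta'$ are admissible, of mass $Me^{-h}$ and supported in $K_{t+qT}$, then
$$\W^2(\eta,\eta')\le C\sigma^2(1+h+q)\,|\eta| .$$
\end{lemma}
\begin{proof}
Both marginals are log-concave, and $\one_K/M\le2\nu_M$. So Theorem~A applies to both. The probabilities $\eta/|\eta|$ and $\eta'/|\eta|$ are at most $2e^{h+2q}\nu_M$. Their marginals thus have entropy at most $1+h+2q$ relative to $\pi_\#\nu_M$, and the triangle inequality concludes.
\end{proof}

\begin{lemma}[From linear tests to subgaussian tails]\label{l:sub}
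The measure $\pi_\#\nu_M$ is $C\sqrt{T/\kappa}$-subgaussian in each of the following cases, provided $\kappa>0$:
\begin{itemize}
\item[(a)] $\kappa=\ell_m$;
\item[(b)] $\kappa=\ell_1$;
\item[(c)] $V$ is as in Theorem~\ref{t:3}~(i), and $\kappa=\ell_m(\tau)/\Theta$ for the $\tau$ corresponding to $M$.
\end{itemize}
In case (c) one also has, for $q,h\ge0$,
\begin{equation}\label{doub}
|x|^2\le C(n+q)T/\kappa\ \text{ on }K_{t+qT},\qquad T\min(h,n)\le C\Theta\,\big(t-t(Me^{-h})\big).
\end{equation}
\end{lemma}
\begin{proof}
For (a) and (c) we show that every admissible $\eta$ of mass $Me^{-q}$ supported in $K_{t+qT}$ satisfies
\begin{equation}\label{cap}
|\ba(\eta)-\ba(\one_K)|\le r_q:=C\sqrt{(1+q)T/\kappa}.
\end{equation}
This suffices. Indeed, for a unit vector $\theta$, the part of $K_{t+qT}$ where $\theta\cdot(x-\ba(\one_K))>r_q$ then has volume less than $Me^{-q}$, since otherwise a multiple of its indicator would violate \eqref{cap}. Hence $\nu_M(\theta\cdot(x-\ba(\one_K))>r_q)\le3e^{-q}$ for all $q\ge0$.

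\smallskip\noindent$\bullet$ {\em Case (a).} Apply \eqref{lin} at mass $Me^{-q}$, to $\eta$ and to $e^{-q}\one_K$. By \eqref{vol} the right-hand side is at most $2(1+q)T$ for both, which gives \eqref{cap}.

\smallskip\noindent$\bullet$ {\em Case (b).} Fix a unit vector $\theta$, and let $a_0$ be the median of $\theta\cdot x$ under $\mu=\mu_{1/T}$. The function
$$\psi(a,s)=e^{-s/T}\,|\{\theta\cdot x\ge a\}\cap K_s|$$
is log-concave on $\R^2$. Since the variables of $U$ separate, $\int\psi(a,s)\dd s$ is a constant multiple of $\mu(\theta\cdot x\ge a)$. The log-concave function $e^{-s/T}|K_s|$ takes the same value at $t-T$ and at $t$, so it attains its maximum between them. Thus $\psi\le A:=eMe^{-t/T}$. For $r\ge0$ and any $s,s_1$,
$$\psi\Big(a_0+r,\frac{s+s_1}2\Big)\ge\sqrt{\psi(a_0+2r,s_1)\,\psi(a_0,s)}\ge\sqrt{\psi(a_0+2r,s_1)/A}\;\psi(a_0,s).$$
Integrating in $s$, with $s_1=t+qT$, gives
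$$|\{\theta\cdot x\ge a_0+2r\}\cap K_{t+qT}|\le16eMe^q\,\mu(\theta\cdot x\ge a_0+r)^2 .$$
Therefore $\nu_M(\theta\cdot x\ge a_0+2r)\le32e\,\mu(\theta\cdot x\ge a_0+r)^2$. The same holds for $-\theta$, and \eqref{laplace} concludes.

\smallskip\noindent$\bullet$ {\em Case (c).} Write $U(w)=U_1(w_1)+U_2(w_2)$ with $w_1\in\R^{n_1}$, where $w_1=w$ if $m\le2$ and $w_1=x$ otherwise. Then $n_1\ge n/2$. Also $U_1(2w_1)\le\Theta U_1(w_1)$, because $k(m-1)\le2$ when $m\le2$. By convexity,
\begin{equation}\label{dil}
U(Rw_1,w_2)\le(1+(R-1)\Theta)\,U(w)\qquad(1\le R\le2).
\end{equation}
Taking $R=2^{1/n_1}$ gives $T\log2\le t(2M)-t\le\Theta t/n_1$. On the other hand $e^{-h/n}K\subset K_{e^{-h/n}t}$, so
$$t-t(Me^{-h})\ge\frac{t\min(h,n)}{2n}.$$
These two bounds give the second part of \eqref{doub}, and the latter gives $t\le2nT$.

For $w\in K_{t+qT}$ one has $U\le\Theta(t+qT)$ on $K+(w_1,0)$. Applying \eqref{lin} to this translate gives the first part of \eqref{doub}, which implies \eqref{cap} when $q>n_1/2$.

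When $q\le n_1/2$, dilate $\eta$ and $e^{-q}\one_K$ in the variable $w_1$ by $R=e^{q/n_1}\le1+2q/n_1$. This gives admissible functions of mass $M$, with barycentres $R\,\ba(\eta)$ and $R\,\ba(\one_K)$. By \eqref{dil} and $t\le2nT$, they are supported in $K_{t+11q\Theta T}$. Now \eqref{lin} and \eqref{vol} give \eqref{cap}.
\end{proof}

\subsubsection*{The free boundary}
Lemma~\ref{l:coarse} does not see perturbations whose energy per unit mass is much smaller than $T$. The next result deals with them.

\begin{proposition}[Quantitative bathtub principle]\label{p:bath}
Fix $M,\kappa>0$. Assume that $\pi_\#\one_K/M$ has Poincar\'e constant at most $T/\kappa$. Assume also that
\begin{equation}\label{D}
\W^2(\zeta,\one_{K(|\zeta|)})\le\kappa^{-1}\big(s-t(|\zeta|)\big)\,|\zeta|
\end{equation}
whenever $s\ge t+T$ and $\zeta$ is admissible, supported in $K_s$, with $|\zeta|\le M$. Then every admissible $\eta$ of mass $M$ satisfies
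$$\W^2(\eta,\one_K)\le\frac C\kappa\int U\,(\eta-\one_K).$$
In particular $f_m(\tau)\ge c\kappa$.
\end{proposition}

\begin{proof}
Replace $U$ by $(U-t)/T$, divide the Lebesgue measure by $M$, and put $\sigma^2=T/\kappa$. Then $K=K_0$, $|K|=1$, $|K_{-1}|=1/e$ and $|K_1|\le e$. Inequality \eqref{D} holds for $s\ge1$, with $\sigma^2$ in place of $\kappa^{-1}$. We use the Euclidean norms $\|w\|_\varepsilon^2=|x|^2+\varepsilon^2|z|^2$.

\begin{claim}\label{c:1}
Let $q\ge1$, and let $\zeta$ be admissible and supported in $K_q$, with $|\zeta|\le e$. There is a plan $\gamma$ from $\zeta$ to a density at most $e^2\one_{K_{-1}}$ such that $\int|x-x'|^2\dd\gamma\le3\sigma^2q\,|\zeta|$.
\end{claim}
\noindent{\em Proof of Claim~\ref{c:1}.}
The mass of $e^{-2}\zeta$ equals $|K_{-D}|$ for some $D\ge1$. Consider the optimal plan from $e^{-2}\zeta$ to $\one_{K_{-D}}$ for the cost $\|w-w'\|^2_\varepsilon$. A plan between the $x$-marginals lifts to $\R^n$, and the supports are bounded. So by \eqref{D}, for small $\varepsilon$, the optimal cost per unit mass is at most $\frac32\sigma^2(q+D)$.

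Stop the displacement interpolation at time $r=(q+1)/(q+D)\le1$. The interpolated density is at most $1$ by \eqref{interp}. By convexity it lives where $U\le(1-r)q-rD=-1$. The cost per unit mass is now at most $\frac32\sigma^2r^2(q+D)\le3\sigma^2q$. It remains to multiply the plan by $e^2$.\hfill$\Box$

\smallskip
Claim~\ref{c:1} holds for sets of arbitrarily small volume. This lets us turn the mean bound into a uniform one.

\begin{claim}\label{c:2}
There is a plan $\gamma$ on $K_1\times K_{-1}$, with first marginal $\one_{K_1}$, such that $|x-x'|\le4\sigma$ holds $\gamma$-a.e. and, for every $s\in[0,1]$, the image of $\gamma$ under $w_s=(1-s)w+sw'$ has density at most $e^{3s}$.
\end{claim}
\noindent{\em Proof of Claim~\ref{c:2}.}
For a closed set $A\subset K_1$, let $A'$ be the set of $w'\in K_{-1}$ with ${\rm dist}(x',\pi A)\le3\sigma$. Claim~\ref{c:1} for $\one_A$ and Markov's inequality give $\frac23|A|\le e^2|A'|$, so $|A|\le e^3|A'|$. By Strassen's theorem there is a plan from $\one_{K_1}$ to a density $\zeta'\le e^3\one_{K_{-1}}$ on which $|x-x'|\le3\sigma$. For a small fixed $\varepsilon$, this plan satisfies $\|w-w'\|_\varepsilon\le4\sigma$.

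Let $\gamma_p$ be optimal between $\one_{K_1}$ and $\zeta'$ for the cost $\|w-w'\|_\varepsilon^p$. It satisfies the density bound by \eqref{interp}. By optimality and H\"older's inequality, $\int|x-x'|^r\dd\gamma_p\le(4\sigma)^r|K_1|$ for $1\le r\le p$. Any weak limit of $\gamma_p$ as $p\to\infty$ has both required properties.\hfill$\Box$

\smallskip
For $0<s\le1$ and $0\le\zeta\le\one_{K_1}$, let $P_s\zeta$ be the image of $\zeta(w)\gamma$ under $w_s$. Define
$$N_s=e^{3s}\one_K-P_s\one_K\quad(0<s\le1),\qquad N_s=e^2\one_K\quad(s>1).$$
Let $s\le1$. Since $U(w_s)\le(1-s)U(w)-s$, the density $P_s\one_K$ lives in $K_{-s}$, and $P_s\one_{K_s}\le e^{3s}\one_K$. So $N_s$ dominates both the inner layer and the image of the outer layer:
\begin{equation}\label{dom}
\one_{K\setminus K_{-s}}\le N_s,\qquad P_s\one_{K_s\setminus K}\le N_s .
\end{equation}
For a Lipschitz function $G\ge0$ of $x$, integration along the segments gives
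$$\int_KG-\int G\,P_s\one_K\le4\sigma\int_0^s\!\!\int|\nabla G|\,P_r\one_K\dd r\le4e^3\sigma s\int_K|\nabla G| .$$
We obtain the following trace inequality, which is trivial for $s>1$:\footnote{Proving trace inequalities by transport goes back to \cite{MV,Mec}. Boundary inequalities related to the Kannan-Lov\'asz-Simonovits conjecture are studied in \cite{KM}.}
\begin{equation}\label{trace}
\int G\,N_s\le Cs\int_K\big(G+\sigma|\nabla G|\big)\qquad\text{for all }s>0 .
\end{equation}

Now let $\eta$ be admissible of mass $1$, with $E=\int U(\eta-\one_K)=\int|U|\,|\eta-\one_K|$ finite. For $s\in2^{\mathbb Z}$, let $\eta_s^+$ and $\eta_s^-$ be the restrictions of $(\eta-\one_K)_+$ and $(\eta-\one_K)_-$ to $\{s/2<|U|\le s\}$. Then
$$\sum_ss\,(|\eta_s^+|+|\eta_s^-|)\le2E .$$
Move each $\eta_s^+$ to a density $\tilde\eta_s$ on $K$, by $P_s$ if $s\le1$ and by Claim~\ref{c:1} if $s>1$. This costs at most $16\sigma^2s\,|\eta_s^+|$. The probability density $\tilde\eta=\eta\one_K+\sum_s\tilde\eta_s$ therefore satisfies
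\begin{equation}\label{first}
\W^2(\eta,\tilde\eta)\le32\sigma^2E .
\end{equation}

We have $\tilde\eta-\one_K=\sum_s(\tilde\eta_s-\eta_s^-)$. By \eqref{dom} and Claim~\ref{c:1}, both $\tilde\eta_s$ and $\eta_s^-$ are at most $N_s$. Let $\varphi$ be a Lipschitz function of $x$ with $\int_K\varphi=0$, and let $a>0$. We use $|\varphi|\le as+(|\varphi|-as)_+$, then \eqref{trace}, then the Poincar\'e inequality:
\begin{align*}
\Big|\int\varphi\,(\tilde\eta-\one_K)\Big|&\le2aE+2\sum_s\int(|\varphi|-as)_+N_s\\
&\le2aE+C\int_K\big(|\varphi|+\sigma|\nabla\varphi|\big)\sum_ss\,\one_{\{as<|\varphi|\}}\\
&\le2aE+\frac Ca\int_K\big(\varphi^2+\sigma|\varphi||\nabla\varphi|\big)
\le2aE+\frac{C\sigma^2}a\int_K|\nabla\varphi|^2 .
\end{align*}
Optimising in $a$ and applying \eqref{peyre} gives $\W^2(\tilde\eta,\one_K)\le C\sigma^2E$. Together with \eqref{first}, this proves the proposition.
\end{proof}

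\subsubsection*{Fast diffusion as a mixture of temperatures}
Here we write the equilibrium as a mixture of Gibbs measures, as is classical for Cauchy-type laws.

\begin{lemma}\label{l:fast}
Let $m=1-1/N$ with $\delta:=1-(d+2)/N>0$. Then $f_m\ge\delta f_1/2$ and $f_1\ge c\,\delta\,\ell_m$.
\end{lemma}
\begin{proof}
The minimiser is $\rho^*=\big(\tau(N-1)/(V+h)\big)^N$, and the mass constraint makes $\tau\mapsto h$ a bijection of $(0,\infty)$. Its pressure is $P=\tau(\rho^*)^m=\rho^*(V+h)/(N-1)$. Let $\alpha$ be the probability on $(0,\infty)$ proportional to $Z(\beta)e^{-h\beta}\beta^{N-1}\dd\beta$. The Gamma integral gives
\begin{equation}\label{mix}
\rho^*=\int\mu_\beta\dd\alpha(\beta),\qquad P=\int\beta^{-1}\mu_\beta\dd\alpha(\beta).
\end{equation}

\noindent$\bullet$ {\em The first inequality.} Let $\rho$ have finite energy. We may assume that it is absolutely continuous. Indeed, let $X\sim\rho$ and let $Y$ be independent and uniform on a ball. By Jensen's inequality, the law of $(1-\varepsilon)X+\varepsilon Y$ has energy at most $\J[\rho]+o(1)$.

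Let $S$ be the Brenier map from $\rho^*$ to $\rho$, and $S_s=(1-s)\,{\rm id}+sS$ for $0<s<1$. Let $\lambda_1,\dots,\lambda_d$ be the eigenvalues of $\nabla S$, and $A=\int V\dd(\rho-\rho^*)$. By change of variables,
\begin{equation}\label{cv}
\J[\rho]-\hat\J=A-\int N\big((\det\nabla S)^{1/N}-1\big)P .
\end{equation}
For $\alpha$-a.e.\ $\beta$, the map $S_s$ is also optimal from $\mu_\beta$ to its image. Property~\ref{P2} for $m=1$ thus gives
$$\int\big(V\circ S_s-V-\beta^{-1}\log\det\nabla S_s\big)\dd\mu_\beta\ge\frac{f_1s^2}2\int|S-{\rm id}|^2\dd\mu_\beta .$$
Integrate against $\alpha$, and use \eqref{mix} and the convexity of $V$:
$$A\ge\int\sum_i\frac{\log(1+s(\lambda_i-1))}s\,P+\frac{f_1s}2\,\W_2^2(\rho,\rho^*).$$
Let $a=d/N$. Combine the limit $s\downarrow0$ (monotone convergence) and the case $s=1/2$, with weights $a$ and $1-a$:
$$A\ge\int\sum_i\chi(\lambda_i)\,P+\frac{(1-a)f_1}4\,\W_2^2(\rho,\rho^*),\qquad\chi(\lambda)=a(\lambda-1)+2(1-a)\log\frac{1+\lambda}2 .$$
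For $\lambda\ge1$ one has $\lambda^{a-1}\le a+(1-a)/\lambda\le\chi'(\lambda)$. For $\lambda\le1$ one has $\lambda^{a-1}\ge1+(1-a)(1-\lambda)\ge\chi'(\lambda)$. Hence $\chi(\lambda)\ge(\lambda^a-1)/a$. The arithmetic-geometric inequality then gives $\sum_i\chi(\lambda_i)\ge N((\det\nabla S)^{1/N}-1)$. By \eqref{cv}, $f_m\ge(1-a)f_1/2\ge\delta f_1/2$.

\smallskip\noindent$\bullet$ {\em The second inequality.} Assume $\ell_m>0$. We first show that, for probabilities $\rho_\beta=r_\beta\mu_\beta$ and $\rho=\int\rho_\beta\dd\alpha=r\rho^*$,
\begin{equation}\label{infconv}
\J[\rho]-\hat\J=\int(V+h)\Big(r-1-\frac{r^m-1}m\Big)\dd\rho^*\le\int\beta^{-1}H(\rho_\beta|\mu_\beta)\dd\alpha .
\end{equation}
The equality is a direct computation. Under the joint law $\mu_\beta({\rm d}x)\alpha({\rm d}\beta)$, and given $x$, the variable $\Gamma=\beta(V(x)+h)$ has the Gamma law of shape $N$, and $\mathbb E\,r_\beta(x)=r(x)$. For $y<1$, Young's inequality gives
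$$\mathbb E\,\frac{r_\beta\log r_\beta-r_\beta+1}\Gamma\ge yr-\mathbb E\,\frac{e^{y\Gamma}-1}\Gamma=yr-\frac{(1-y)^{1-N}-1}{N-1}.$$
The supremum over $y$ is $r-1-(r^m-1)/m$. Multiplying by $V+h$ and integrating proves \eqref{infconv}.

Take $\rho_\beta$ proportional to $\one_{\{|x|\le R\}}e^{\beta\xi\cdot x}\mu_\beta$ for $\beta$ in a compact interval, and $\rho_\beta=\mu_\beta$ otherwise. Insert \eqref{infconv} in \eqref{dual}, let $R\to\infty$, and then exhaust $(0,\infty)$. We get
\begin{equation}\label{aver}
\int\beta^{-1}\Lambda_\beta(\beta\xi)\dd\alpha\le\frac{|\xi|^2}{2\ell_m}.
\end{equation}

It remains to remove the average. Define $\beta_0$ by $1/\beta_0=\int\beta^{-1}\dd\alpha$. The probability $\alpha'=\beta_0\beta^{-1}\alpha$ has mean $\beta_0$. By \eqref{varent}, its density is $\beta^{N-d-2}$ times a log-concave function. So \eqref{mom}, at the orders $N-d-2$, $N-d-1$ and $N-d$, gives
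$$\log\beta_0-\int\log\beta\dd\alpha'\le\log\Big(\beta_0\int\beta^{-1}\dd\alpha'\Big)\le\log\frac{N-d-1}{N-d-2}\le\frac1{\delta N}.$$
Consider
$$L(\beta)=\Lambda_\beta(\beta\xi)+\Lambda_\beta(-\beta\xi)=\sum_\pm\log\int e^{-\beta(V\pm\xi\cdot x)}\dd x-2\log Z(\beta).$$
By \eqref{varent} again, $L(\beta)-2d\log\beta$ is convex. Jensen's inequality for $\alpha'$ and \eqref{aver} give $L(\beta_0)\le\beta_0|\xi|^2/\ell_m+2/\delta$. Since $\Lambda_\beta\ge0$, it follows that
$$\Lambda_{\beta_0}(\zeta)\le\frac{|\zeta|^2}{\beta_0\ell_m}+\frac2\delta\qquad\text{for all }\zeta .$$
Hence $\mu_{\beta_0}$ is $C(\delta\beta_0\ell_m)^{-1/2}$-subgaussian, and $f_1(1/\beta_0)\ge c\,\delta\,\ell_m$ by Theorem~A.

Finally, $(N-1)/\beta_0=h+\int V\dd\rho^*$ by \eqref{mix}, and $0\le\int V\dd\rho^*\le d/\beta_0$ by \eqref{varent}. So $1/\beta_0$ lies between $h/(N-1)$ and $h/(N-1-d)$. It is continuous in $h$, and therefore takes every positive value.
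\end{proof}

\noindent{\bf Proof of Theorem~\ref{t:1} and of Theorem~\ref{t:2}~(i).}
By \eqref{chain} it suffices to prove
\begin{equation}\label{goal}
f_m\ge c\max(\ell_m,\ell_1).
\end{equation}
For $m\le1$ this follows from \eqref{m1} and Lemma~\ref{l:fast}, since $\delta\ge1/4$ when $N\ge4d$.

Let $m>1$, assume $\kappa=\max(\ell_m,\ell_1)>0$, and fix $M$. Lemmas~\ref{l:coarse} and~\ref{l:sub} show that $\pi_\#\one_K/M$ has Poincar\'e constant at most $CT/\kappa$. Let $s\ge t+T$, and let $\zeta$ be admissible, supported in $K_s$, of mass $M'\le M$. Apply the same lemmas at mass $M'$, with $h=0$ and $q=(s-t(M'))/T(M')$:
$$\W^2(\zeta,\one_{K(M')})\le\frac C\kappa\big(T(M')+s-t(M')\big)M'\le\frac{2C}\kappa\big(s-t(M')\big)M' .$$
The last step uses $T(M')\le T\le s-t(M')$. Proposition~\ref{p:bath} applies with $c\kappa$ in place of $\kappa$, and gives \eqref{goal}.\hfill$\Box$

\medskip\noindent{\bf Proof of Theorem~\ref{t:2}~(ii).}
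For $m<1$, use Lemma~\ref{l:fast} and \eqref{chain}. Let $m>1$, let $V$ be even, and assume $\ell_m>0$. Every $K(M)$ has barycentre $0$. Apply \eqref{lin} to the bounded subsets of $\{U<s+\xi\cdot x\}$. For all $s\in\R$ and $\xi\in\R^d$ this yields
$$\int(s+\xi\cdot x-U)_+\le\int\Big(s+\frac{|\xi|^2}{2\ell_m}-U\Big)_+ .$$
Multiply by $e^{-\beta s}$ and integrate in $s$. The integrals in $z$ cancel, and we obtain $\Lambda_\beta(\beta\xi)\le\beta|\xi|^2/(2\ell_m)$. By \eqref{laplace} this means $\ell_1\ge\ell_m$. We conclude by \eqref{m1} and \eqref{chain}.\hfill$\Box$

\medskip\noindent{\bf Proof of Theorem~\ref{t:3}.}

\noindent$\bullet$ {\em Proof of (i).} Assume $\kappa=\ell_m(\tau)/\Theta>0$. Lemmas~\ref{l:coarse} and~\ref{l:sub}~(c) give the Poincar\'e constant $CT/\kappa$. Let $\zeta$ be admissible, of mass $Me^{-h}$ and supported in $K_s$, where $h\ge0$, $s=t+qT$ and $q\ge1$. By Lemma~\ref{l:coarse} and the two parts of \eqref{doub},
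$$\W^2(\zeta,\one_{K(|\zeta|)})\le\frac{CT}\kappa\big(q+\min(h,n)\big)|\zeta|\le\frac{C\Theta}\kappa\big(s-t(|\zeta|)\big)|\zeta| .$$
Proposition~\ref{p:bath} gives $f_m(\tau)\ge c\kappa/\Theta$, and \eqref{chain} concludes.

\smallskip\noindent$\bullet$ {\em Proof of (ii).} Let $B$ be the unit ball, $B'=(1+1/d)B$ and $\tau=|B|$. Take
$$V(x)=16x_1^2+|x|^p,$$
with $p$ so large that $|x|^p-4\ge d|x|^2$ outside $B'$. Then $\rho^*=(t-V)_+/(2\tau)$. The mean of $V$ on $B$ is at most $2$, so the mass constraint forces $t\le4$. Hence $\rho^*$ lives in $B'\cap\{|x_1|\le1/2\}$. Expanding the square,
$$E:=\J[\rho]-\hat\J=\tau\int(\rho-\rho^*)^2+\int(V-t)_+\,\rho .$$
For a unit vector $\theta$ one has $\int_{B'}(\theta\cdot x)^2\dd x\le4\tau/d$, while $\int_{\R^d\setminus B'}|x|^2\rho\le E/d$. The Cauchy-Schwarz inequality on each region gives $|\ba(\rho)-\ba(\rho^*)|\le3\sqrt{E/d}$. Thus $\ell_2(\tau)\ge2d/9$.

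Now let $\rho=(1-\varepsilon)\rho^*+\varepsilon\nu$, with $\nu$ uniform on a small ball around $e_1$. Then
$$E\le\varepsilon\int V\dd\nu+O(\varepsilon^2),\qquad\W_2^2(\rho,\rho^*)\ge\varepsilon\int(x_1-1/2)_+^2\dd\nu .$$
Let $\varepsilon\to0$, then shrink the ball. This gives $f_2(\tau)\le8V(e_1)=136$.\hfill$\Box$

\section{Applications to functional inequalities}\label{s:appl}
\subsection{Power entropies}
\subsubsection*{Gagliardo-Nirenberg inequalities are equivalent to logarithmic Sobolev inequalities}
For smooth $V$, regular densities and finite $m\ne1$, Property~\ref{P1} is
\begin{equation}\label{GN}
\int\Big|\frac{\tau m}{m-1}\nabla\rho^{m-1}+\nabla V\Big|^2\dd\rho\ge2\lambda\Big(\frac\tau{m-1}\int\rho^m\dd x+\int V\dd\rho-\hat\J\Big).
\end{equation}
For quadratic $V$ this is the Gagliardo-Nirenberg inequality of \cite{DD}, and Property~\ref{P2} is the nonlinear Talagrand inequality discussed in \cite{BB,OT}.

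By Theorem~\ref{t:1}, \eqref{GN} holds for all $\tau$ with $\lambda=c\,\ell_m$, and fails for some $\tau$ if $\lambda>\ell_m$. By Theorem~\ref{t:2}, the logarithmic Sobolev inequalities
$$2\lambda\beta\,H(\rho|\mu_\beta)\le\int\big|\nabla\log(\rho/\mu_\beta)\big|^2\dd\rho\qquad\text{for all }\beta>0$$
imply \eqref{GN} with constant $c\lambda$, for all $\tau$ and all $m$ in our range. For even $V$ the converse holds, starting from any one exponent.

\subsubsection*{Convergence rates}
Along the gradient flow \eqref{pde}, \cite[Theorem 2]{BB} and Property~\ref{P2} give
$$\frac{f_m}2\,\W_2^2(\rho(t),\rho^*)\le\J[\rho(t)]-\hat\J\le e^{-2g_mt}\big(\J[\rho(0)]-\hat\J\big).$$
Differentiating at $t=0$ shows that $g_m$ is the best rate for which the second inequality holds for all initial data and all $\tau$. For an even convex potential, this rate is therefore independent of the nonlinearity up to universal factors.

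As an example, let $V=\|x\|_\Omega^2$ for a symmetric convex body $\Omega$. Let $Y$ be uniform on $\Omega$, and set
$$s_\Omega=\sup_{|\theta|=1,\ p\ge1}\frac{\|\theta\cdot Y\|_p}{\sqrt p}.$$
Then $\mu_\beta$ is the law of $RY$, where $\beta R^2$ is an independent Gamma variable of shape $d/2+1$. One has $\|R\|_p\simeq\sqrt{(d+p)/\beta}$ and the standard bound $\|\theta\cdot Y\|_\infty\le C\|\theta\cdot Y\|_d$. The subgaussian constant of $\mu_\beta$ is thus of order $s_\Omega\sqrt{d/\beta}$, and
$$g_m\simeq\frac1{d\,s_\Omega^2}\qquad\text{for every }m\in[1-1/(4d),\infty].$$
For $V=\max_ix_i^2$ the optimal rate is of order $1/d$.

\subsection{Congestion and rearrangements}
The gradient flow for $m=\infty$ is the crowd motion model of \cite{MRS}, to which the rates above apply. This case also gives a dimension-free remainder in the Hardy-Littlewood rearrangement inequality. For a density $\rho\in\Pd$, let $\rho^\sharp$ be its rearrangement as a non-increasing function of $V$. Then
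$$\int V\dd\rho-\int V\dd\rho^\sharp\ge c\,\ell_\infty\,\W_2^2(\rho,\rho^\sharp).$$
To see this, apply Theorem~\ref{t:1} to the uniform measure on each set $\{\rho>s\}$, and integrate the optimal plans in $s$.

\section{Appendix: Notations and fundamental results}\label{s:app}
\subsection{Energies and transport}
For two measures of equal mass, $\W_2^2$ is the minimum of $\int|x-x'|^2\dd\gamma$ over the plans $\gamma$ between them; the mass is not normalised. The relative entropy is $H(\rho|\mu)=\int\log({\rm d}\rho/{\rm d}\mu)\dd\rho$. The slope is
$$|\nabla\J|[\rho]=\limsup_{\nu\to\rho}\frac{(\J[\rho]-\J[\nu])_+}{\W_2(\rho,\nu)}.$$
If $\rho$ has a singular part, then $\J[\rho]=+\infty$ for $m\ge1$. For $m<1$, $F_m$ is applied to the density of the absolutely continuous part. These functionals are lower semi-continuous and convex along generalised geodesics \cite[Section 9.3]{AGS}. We use the change of variables formula for Brenier maps of \cite{McC}, and the following three facts.

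\smallskip\noindent{\em Interpolation} \cite[Theorem 6.2.7 and proof of Proposition 9.3.9]{AGS}. Consider two compactly supported densities of equal mass, bounded by $A_0$ and $A_1$. Let $S$ be the optimal map between them for the $p$-th power of a Euclidean norm, $1<p<\infty$. Its approximate differential is a.e.\ diagonalisable with non-negative eigenvalues, and $S_s=(1-s)\,{\rm id}+sS$ is essentially injective. Hence $\det\nabla S_s\ge(\det\nabla S)^s$, and the interpolated density satisfies
\begin{equation}\label{interp}
\rho_s\le A_0^{1-s}A_1^s .
\end{equation}

\noindent{\em Strassen's theorem} \cite{Str}. Let $\mu,\nu$ be finite measures on compact metric spaces, and let $\mathcal R$ be a closed relation between these spaces. Suppose that $\mu(A)\le\nu(\mathcal R(A))$ for every closed $A$. Then some measure on $\mathcal R$ has first marginal $\mu$ and second marginal at most $\nu$. (Unequal masses are handled by adding to the first space a point related to everything.)

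\smallskip\noindent{\em Comparison with the $H^{-1}$ norm} \cite{Pey}. For $\mu,\nu\in\Pd$,
\begin{equation}\label{peyre}
\W_2(\mu,\nu)\le2\sup\Big\{\int\varphi\dd(\nu-\mu):\ \varphi\text{ Lipschitz},\ \int|\nabla\varphi|^2\dd\mu\le1\Big\}.
\end{equation}

\subsection{Log-concave measures}
A probability $\mu$ on $\R^d$ is called {\em $\sigma$-subgaussian} if for each unit vector $\theta$ there is $a\in\R$ with
$$\mu(|\theta\cdot x-a|\ge r)\le2e^{-r^2/\sigma^2}\qquad\text{for all }r\ge0 .$$
A prefactor $A\ge2$ in place of $2$ is absorbed by multiplying $\sigma$ by $\sqrt{\log_2A}$. At the cost of a universal factor, one may take $a$ to be the mean or the median, or replace the tail bound by $\int e^{(\theta\cdot x-a)^2/\sigma^2}\dd\mu\le2$.

\begin{thmA}[{\cite[Theorem 1.1 and its corollary]{OAI}}]
Let $\mu$ be a $\sigma$-subgaussian probability on $\R^d$ with a log-concave density. Then, with a universal constant $C$,
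$${\rm Ent}_\mu(\varphi^2)\le C\sigma^2\int|\nabla\varphi|^2\dd\mu\qquad\text{and}\qquad\W_2^2(\nu,\mu)\le C\sigma^2H(\nu|\mu)$$
for all $\varphi\in C_c^\infty(\R^d)$ and all $\nu\in\Pd$.
\end{thmA}

By linearisation, such a measure has {\em Poincar\'e constant} at most $C\sigma^2$. This means that ${\rm Var}_\mu(\varphi)\le C\sigma^2\int|\nabla\varphi|^2\dd\mu$ for every Lipschitz $\varphi$.

Marginals of log-concave functions are log-concave, by Pr\'ekopa's theorem. The Gibbs measures satisfy
\begin{equation}\label{varent}
\int V\dd\mu_\beta\le\frac d\beta,\qquad(\log Z)''(\beta)={\rm Var}_{\mu_\beta}(V)\le\frac d{\beta^2}.
\end{equation}
The first bound follows from $V\le x\cdot\nabla V$ by integration by parts. The second is the varentropy bound of Nguyen and Wang, see \cite{FMW}; it says that $\beta^dZ(\beta)$ is log-concave. Finally, for an integrable log-concave function $\phi$ on $(0,\infty)$, it is classical \cite{Bor73} that
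\begin{equation}\label{mom}
p\mapsto\frac1{\Gamma(p)}\int_0^\infty\beta^{p-1}\phi(\beta)\dd\beta\quad\text{is log-concave on }(0,\infty).
\end{equation}

\end{document}
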